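# Damping of Josephson oscillations in box-trapped one-dimensional Bose gases

Claude

*Autonomous unpublished manuscript*

## Abstract

Self-consistent Hartree–Fock theory predicts that Josephson oscillations between two tunnel-coupled one-dimensional Bose gases are undamped in a box. We show that this is an artefact of the approximation. We treat the exact quantum dynamics of the model on a spatial grid, with bounds that are uniform in the length of the box. For small oscillations around thermal equilibrium at weak coupling $g$, Hartree–Fock theory is asymptotically exact on the time scale $1/g$. Nevertheless, every interval of densities contains one at which the amplitude falls below any prescribed fraction of its initial value within a time of order $1/g^2$. At finite amplitude and any coupling, a component of the signal whose frequency depends on the imprinted phase decays exponentially, at a rate bounded below by a constant times the squared slope of that dependence.

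## 1 Introduction

Two elongated Bose gases in a double well exchange particles periodically after a phase difference is imprinted between them. In experiments these oscillations die out within a few periods [1].

Van Nieuwkerk, Schmiedmayer and Essler [2] studied this process by projecting the gas onto a few one-dimensional channels and applying the self-consistent time-dependent Hartree–Fock (SCHF) approximation. They found damping in a harmonic longitudinal trap and none in a box, and proposed box experiments as a test. They named the treatment of interactions as the main limitation of their method. Later work has confirmed that the trap drives the observed relaxation [3–5]. This leaves open how long the oscillations survive without a trap.

Here we address this question without truncating the equations of motion. On a grid of $\ell$ sites, the projected model with $\bar a$ channels reads ($\hbar=1$)

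$$
H(t)=-w\sum_{x,a}\big(b^\dagger_{xa}b_{x+1,a}+{\rm h.c.}\big)+\sum_x h_x(t),\qquad w>0. \tag{1}
$$

The term $h_x(t)$ is any Hermitian on-site polynomial that conserves $n_x=\sum_a b^\dagger_{xa}b_{xa}$. It contains the trap, the channel energies, the interactions and the terms generated by a time-dependent barrier. For two well-separated wells,

$$
h_x=-J\big(b^\dagger_{xL}b_{xR}+{\rm h.c.}\big)+\frac g2\sum_{\alpha=L,R}b^{\dagger 2}_{x\alpha}b_{x\alpha}^2,\qquad J>0,\quad g\ge0 . \tag{2}
$$

The damping mechanism is simple. At time $t$, a local observable depends on a region of length $\sim vt$, in which the density fluctuates by $\sim t^{-1/2}$. The Josephson frequency depends on the density at order $g$. The phase of the oscillation is therefore uncertain by $\sim g\sqrt t$, and coherence is lost at $t\sim g^{-2}$. We turn this estimate into a proof in four steps.

1. We solve the homogeneous SCHF equations. The solution is periodic, with a frequency that depends on density and amplitude.
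2. We bound the speed at which operators spread under (1).
3. We deduce that, at finite amplitude, an oscillation with an amplitude-dependent frequency must decay (Result 1). In particular, SCHF fails by times of order $g^{-2}\ln(1/g)$.
4. At small amplitude we show that the exact frequency must depend on the density for as long as the oscillation survives. This gives damping with no assumption on the form of the signal (Result 2).

Sec. 2 defines the observables and reviews earlier work. Sec. 3 contains the SCHF solution, Sec. 4 the light cone and Sec. 5 the properties of the initial states. The two results are stated and proved in Sec. 6. Appendix A treats the interacting thermal state.

## 2 Observables and notation

For the model (2) let $b_x=(b_{xL},b_{xR})$ and $\mathbf m=\langle b_x^\dagger\boldsymbol\tau b_x\rangle$, where $\boldsymbol\tau$ are the Pauli matrices. The density difference is $m_z$, and the relative phase is $\arg(m_x+im_y)$. With the channel operators $a_{x0},a_{x1}=(b_{xL}\pm b_{xR})/\sqrt2$ we define

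$$
s_x=a^\dagger_{x1}a_{x0},\qquad S=\sum_xs_x,\qquad Z=\tfrac12(N_L-N_R)=\tfrac12(S+S^\dagger).
$$

Then $\langle s_x\rangle=(m_z+im_y)/2$, so the modulus of $\langle s_x\rangle$ measures the amplitude of the density–phase oscillation.

Imprinting a phase $\varphi$ maps $\rho$ to $e^{-i\varphi Z}\rho\,e^{i\varphi Z}$. For more than two channels we take $Z=\frac12\sum_xb_x^\dagger\tau b_x$, with any Hermitian matrix $\tau$ of norm at most one.

A subscript $\Lambda$ denotes restriction to a set of sites. Constants $C,c,K_i$ never depend on $t$, $\ell$ or $g$, and $C$ may change from line to line.

### 2.1 Connection to previous literature

Classical-field and truncated Wigner simulations explain the relaxation in a trap by the inhomogeneous density [3,4]. Its time scale is set by the curvature of the density profile [5], so this mechanism is absent in a box.

For homogeneous quasi-condensates, semiclassical treatments find instabilities and dephasing of nonlinear oscillations [5–7]. Few-body simulations show dephasing in a box divided by a point barrier [8]. In spin chains, the second Born approximation damps oscillations that mean-field theory leaves undamped [9]. We know of no earlier bound on the lifetime of the Josephson mode under the exact dynamics of an arbitrarily long box.

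Several ideas used below have precedents.

- Fluctuations destroy the coherence of oscillations in noisy low-dimensional classical systems [10], and of uncoupled one-dimensional condensates [11].
- Light cones combined with fluctuations of conserved charges give lower bounds on diffusion constants [12,13]. Light cones also limit quantum Fisher information [14].
- The light cone of Sec. 4 is in substance that of Yin and Lucas [15]. We adapt their method to on-site terms that mix channels.

The new elements are the decay bound of Sec. 6.1 and the phase-winding argument of Sec. 6.2.

## 3 Hartree–Fock time evolution in a homogeneous gas

Consider (2) on a ring, and a translation-invariant Gaussian state that is symmetric under $L\leftrightarrow R$. Let $\Delta=\langle a_0^\dagger a_0-a_1^\dagger a_1\rangle>0$.

The SCHF single-particle Hamiltonian is $-J\tau_x+gm_z\tau_z$, plus terms proportional to the identity in channel space. All momentum components therefore undergo the same rotation, and

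$$
\dot m_x=-2gm_zm_y,\qquad \dot m_y=2(J+gm_x)m_z,\qquad \dot m_z=-2Jm_y .
$$

These are the two-mode equations [16], with the coupling doubled by exchange. After the imprint, $\mathbf m(0)=\Delta(\cos\varphi,\sin\varphi,0)$. Conservation of $Jm_x-gm_z^2/2$ gives

$$
\ddot m_z+4J\,{\rm Re}\,\zeta\;m_z+2g^2m_z^3=0,\qquad \zeta=J+g\Delta e^{i\varphi}.
$$

The solution is a Jacobi cn function. Its squared amplitude is $2J\Delta^2\sin^2\varphi/(|\zeta|+{\rm Re}\,\zeta)$, and its angular frequency is

$$
\Omega(\varphi)=\frac{\pi\sqrt{J|\zeta|}}{{\rm K}\big(\sin\frac12\arg\zeta\big)}, \tag{3}
$$

where ${\rm K}(k)$ is the complete elliptic integral of modulus $k$. The motion is periodic, which accounts for the absence of damping in the box in [2].

For $0<\varphi\le\pi/2$, $|\zeta|$ decreases and $\arg\zeta$ increases with $\varphi$, so $\Omega'(\varphi)<0$. For $g\Delta\ll J$ one finds $\Omega'\simeq-g\Delta\sin\varphi$. At fixed $\varphi$, $|\Omega'|$ is thus of order $g\Delta$ whenever $g\Delta/J$ stays bounded.

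Small oscillations have frequency $2\sqrt{J(J+g\Delta)}=\omega+O(g^2)$, where

$$
\omega=2J+g\Delta . \tag{4}
$$

## 4 Exact time evolution: the light cone

Fix $0<q<1$ and let $\sigma=\bigotimes_x\sigma_x$, with normalized $\sigma_x\propto q^{n_x}$. This reference state commutes with $H(t)$. For an operator $A$ and an operator $\varrho$ on $\Lambda$, define

$$
\|A\|_\sigma=\|A\sigma^{1/2}\|_2,\qquad [\![\varrho]\!]=\|\sigma_\Lambda^{-1/2}\varrho\,\sigma_\Lambda^{-1/2}\| .
$$

For $A$ and $B$ supported in $\Lambda$, Hölder's inequality gives

$$
|{\rm Tr}\,\varrho A^\dagger B|\le[\![\varrho]\!]\,\|A\|_\sigma\|B\|_\sigma . \tag{5}
$$

Let $O$ be a number-conserving bilinear at site $x$, and let $\Lambda_j$ be the set of sites within distance $j$ of $x$. Write $O^{[j]}(t)$ for the Heisenberg operator evolved with the part of $H$ inside $\Lambda_j$, and put $\delta O_j=O^{[j+1]}(t)-O^{[j]}(t)$.

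**Lemma 1.** *For every $\gamma>0$ there are constants $v$ and $C$, independent of the on-site terms $h_y(t)$, such that*

$$
\|\delta O_j\|_\sigma\le Ce^{-\gamma j}\qquad\text{for all } j\ge vt. \tag{6}
$$

*Proof.* Represent a number-conserving operator $A$ by the Hilbert–Schmidt vector $\psi=A\sigma^{1/2}$. The Heisenberg evolution is unitary on these vectors. All vectors below decay exponentially in the total particle number, so the unbounded operators cause no domain problems.

Let $b$ act by left multiplication, and let $\tilde b\psi=\psi b^\dagger$. For each site and channel, the operators

$$
\alpha=\frac{b-\sqrt q\,\tilde b^\dagger}{\sqrt{1-q}},\qquad \tilde\alpha=\frac{\tilde b-\sqrt q\,b^\dagger}{\sqrt{1-q}}
$$

are canonical bosons whose vacuum is $\sigma^{1/2}$. Substitution shows that for $y\ne y'$,

$$
[\,b_y^\dagger b_{y'},\,\cdot\,]=\alpha_y^\dagger\alpha_{y'}-\tilde\alpha_{y'}^\dagger\tilde\alpha_y . \tag{7}
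$$

Let $\nu_y=\sum_a(\alpha^\dagger_{ya}\alpha_{ya}+\tilde\alpha^\dagger_{ya}\tilde\alpha_{ya})$, and let $\Pi_y$ project onto $\nu_y\ge1$. Define $W_y=\Pi_yM_y\Pi_y$, where

$$
M_y=\sum_a\big(b^\dagger b+\tilde b^\dagger\tilde b+1\big)_{ya}
=\frac{(1+q)(\nu_y+\bar a)+2\sqrt q\sum_a(\alpha_{ya}\tilde\alpha_{ya}+{\rm h.c.})}{1-q}.
$$

This weight has three properties.

(i) Since $\pm\sum_a(\alpha\tilde\alpha+{\rm h.c.})\le\nu+\bar a$ and $2\sqrt q<1+q$, we have $C^{-1}\nu_y\le W_y\le C\nu_y$.

(ii) The map $[h_y,\cdot\,]$ commutes with $M_y$ and annihilates the vacuum at $y$. It therefore commutes with $W_y$.

(iii) If $\mathsf c$ is one of $\alpha_{ya},\tilde\alpha_{ya}$, then $\|[W_y,\mathsf c]\psi\|\le C\|\nu_y^{1/2}\psi\|$. Indeed, $[M_y,\mathsf c]$ is linear in the bosons. On site $y$, the difference $W_y-M_y$ has finite rank and involves only vectors with finitely many bosons, so its commutator with $\mathsf c$ is bounded. Finally, $[W_y,\mathsf c]$ annihilates the vacuum at $y$.

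Put $k_y=\langle\psi,W_y\psi\rangle$. By (ii), only the hopping changes $k_y$. By (7), $\dot k_y$ is a sum of terms $w\langle\mathsf c_{y\pm1}\psi,[W_y,\mathsf c_y]\psi\rangle$ and their conjugates, up to phases. Properties (i) and (iii) then give

$$
|\dot k_y|\le Cw\,(k_{y-1}+k_y+k_{y+1}).
$$

Initially $k_y=0$ for $y\neq x$. Applying Grönwall's inequality to $\sum_ye^{4\gamma|y-x|}k_y$ yields

$$
k_y\le Ce^{-4\gamma|y-x|+ut},\qquad u=Cw(1+2\cosh4\gamma).
$$

This holds for each truncated evolution. If $H$ depends on time, we evolve backwards from the final time.

By Duhamel's formula, $\|\delta O_j\|_\sigma$ is at most the time integral of the norm of the commutator of the truncated operator with the two added bonds. The added sites are in the vacuum. By (7), this norm is therefore at most $C(k_{x-j}+k_{x+j})^{1/2}$. Hence $\|\delta O_j\|_\sigma\le Ct\,e^{-2\gamma j+ut/2}$, and (6) follows with $v=u/\gamma$. ∎

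## 5 Initial states

### 5.1 States prepared by splitting

For Result 1 we require that, for some $q,c,\chi,y_0$ and every interval $\Lambda$,

$$
[\![\rho_\Lambda]\!]\le e^{c|\Lambda|},\qquad
\langle e^{2yZ_\Lambda}\rangle\langle e^{-2yZ_\Lambda}\rangle\le e^{4\chi y^2|\Lambda|}\quad(|y|\le y_0). \tag{8}
$$

The constant $\chi$ bounds the variance of the imbalance per site.

Every number-conserving Gaussian state whose one-body density matrix $\mathsf G$ is bounded satisfies (8). These are the states that SCHF produces. For the first condition, $\rho_\Lambda\le q^{N_\Lambda}$ with $q=\|\mathsf G\|/(1+\|\mathsf G\|)$. For the second,

$$
\ln\langle e^{2yZ_\Lambda}\rangle=-{\rm tr}\ln\big[1-\mathsf G_\Lambda(e^{y\tau}-1)\big]
$$

is analytic and $O(|\Lambda|)$ in a fixed disc. Its even part vanishes at $y=0$ and is therefore $O(y^2|\Lambda|)$. Coherent states of bounded density also satisfy (8), by direct evaluation on each site.

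### 5.2 Interacting thermal states

For Result 2 we take the model (2) with hard walls and $\rho\propto e^{-\beta(H-\mu N)}$. We fix $w,J,\beta$ and let $\mu$ range over a compact interval $I_0$ below the bottom of the band, $-2w-J$. As $g\to0$, such chemical potentials cover all densities.

**Lemma 2.** *There are $q,c,\xi,C$ such that the following holds for all $g\ge0$ and $\mu\in I_0$, and for every box with any set of bonds removed. Every set of sites $\Lambda$ satisfies $[\![\rho_\Lambda]\!]\le e^{c|\Lambda|}$. If $\rho'$ is the thermal state with one more bond removed, at distance at least $d$ from $\Lambda$, then*

$$
[\![\rho_\Lambda-\rho'_\Lambda]\!]\le Ce^{c|\Lambda|-d/\xi}. \tag{9}
$$

The proof is in Appendix A. We need three consequences.

**Clustering.** Let $A$ and $B$ be supported on sets $X$ and $Y$, with $Y$ a distance $d$ to the right of $X$. Removing the bond halfway between them factorizes the state. By (5) and (9),

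$$
|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le Ce^{c(|X|+|Y|)-d/2\xi}\,\|A\|_\sigma\|B\|_\sigma . \tag{10}
$$

**Moments.** Symmetry under $L\leftrightarrow R$ gives $\langle s_x\rangle=0$. Consider a product of four centred on-site polynomials at $x_1\le x_2\le x_3\le x_4$. By (10), its expectation decays exponentially in $\max(x_2-x_1,x_4-x_3)$. Summing over positions, with $\delta N=N-\langle N\rangle$, we obtain

$$
\langle\delta N^4\rangle,\quad\langle(S^\dagger S)^2\rangle,\quad\langle(SS^\dagger)^2\rangle\ \le\ C\ell^2 . \tag{11}
$$

**Weak coupling.** In a fixed box, expectations of polynomials are continuous at $g=0$. By (9), bulk expectations therefore converge to those of the infinite ideal gas as $g\to0$ and $\ell\to\infty$, in any order and uniformly on $I_0$.

In the ideal gas, with $\epsilon_k=-2w\cos k$ and $n_B(E)=1/(e^{\beta E}-1)$,

$$
\Delta(\mu)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\big[n_B(\epsilon_k-J-\mu)-n_B(\epsilon_k+J-\mu)\big].
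$$

Since $n_B$ is strictly convex, $\Delta'(\mu)\ge c_0>0$ on $I_0$.

## 6 Josephson oscillations

### 6.1 Finite amplitude

Let $O$ be the local density difference, or any Hermitian number-conserving bilinear at $x$ with $-n_x\le O\le n_x$. The exact signal after imprinting a phase $\varphi$ is

$$
f(t,\varphi)={\rm Tr}\big[e^{-i\varphi Z}\rho\,e^{i\varphi Z}\,O(t)\big].
$$

Suppose that an oscillation has frequency $\Omega(\varphi)$, and let $\kappa=\Omega'(\varphi_0)$. At time $t$ it varies near $\varphi_0$ as $e^{i\kappa t(\varphi-\varphi_0)}$. Its amplitude is therefore extracted by

$$
\mathcal A(t)=2\left|\int_{\mathbb R}d\varphi\;p_t(\varphi-\varphi_0)\,e^{-i\kappa t(\varphi-\varphi_0)}f(t,\varphi)\right|, \tag{12}
$$

where $p_t$ is the normalized Gaussian of variance $1/(8\chi vt)$, and $v$ is fixed in the proof below.

**Result 1.** *Consider any Hamiltonian (1), with hard walls or periodic boundary conditions, and a state obeying (8) with $qe^{2y_0}<1$ (reduce $y_0$ if necessary). There are $v$ and $C$, independent of $\ell$ and of the $h_x(t)$, such that*

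$$
|f(t,\varphi+iy)|\le C(1+t)\,e^{4\chi vy^2t}\qquad(|y|\le y_0). \tag{13}
$$

*Consequently, for every $\varphi_0$ and every $|\kappa|\le16\chi vy_0$,*

$$
\mathcal A(t)\le C(1+t)\exp\Big(-\frac{\kappa^2}{32\chi v}\,t\Big). \tag{14}
$$

*Proof.* Let $r=\lceil vt\rceil$ and write $O(t)=O^{[r]}(t)+\sum_{j\ge r}\delta O_j$. Each term is supported on an interval $\Lambda$ and commutes with $N_\Lambda$, so only $Z_\Lambda$ acts on it. Its contribution to $f$ is analytic for $|y|\le y_0$ and has the form $\langle e^{-yZ_\Lambda}Xe^{yZ_\Lambda}\rangle$, where $X$ is the term conjugated by $e^{i\varphi Z_\Lambda}$.

In the sector with $N$ particles, $\|e^{\pm yZ_\Lambda}\|\le e^{y_0N/2}$. Using (8), and then the Cauchy–Schwarz inequality within and across sectors, we find

$$
|\langle e^{-yZ_\Lambda}Xe^{yZ_\Lambda}\rangle|\le e^{c|\Lambda|}\,\|X\|_\sigma\big({\rm Tr}\,\sigma e^{2y_0N_\Lambda}\big)^{1/2}= e^{c'|\Lambda|}\|X\|_\sigma
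$$

for a constant $c'$. Choose $\gamma=2c'+1$ in Lemma 1, which fixes $v$. The terms $\delta O_j$ then sum to $O(1)$.

For the remaining term, $X$ has norm at most $N$ in the $N$-particle sector. The sectors with $N>K_1|\Lambda|$ contribute at most

$$
e^{c|\Lambda|-y_0K_1|\Lambda|/2}\;{\rm Tr}\,\sigma N_\Lambda e^{3y_0N_\Lambda/2},
$$

which is $O(1)$ for large $K_1$. By Cauchy–Schwarz and (8), the other sectors contribute at most

$$
K_1|\Lambda|\,\langle e^{2yZ_\Lambda}\rangle^{1/2}\langle e^{-2yZ_\Lambda}\rangle^{1/2}\le K_1|\Lambda|\,e^{2\chi y^2|\Lambda|}.
$$

Since $|\Lambda|\le2vt+3$, this proves (13).

Now shift the contour in (12) by $-iy\,{\rm sgn}\,\kappa$, with $y>0$. The plane wave gains a factor $e^{-|\kappa|yt}$, and the modulus of the Gaussian gains a factor $e^{4\chi vy^2t}$. Together with (13), the exponent is $(8\chi vy^2-|\kappa|y)t$. Choosing $y=|\kappa|/(16\chi v)$ gives (14). ∎

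**Comparison with SCHF.** Take the setting of Sec. 3. Fix $\varphi_0\in(0,\pi/2]$, let $g\to0$ with $g\Delta/J$ bounded, and put $\kappa=\Omega'(\varphi_0)$, which is of order $g$.

The SCHF signal is $F(\Omega(\varphi)t,\varphi)$, where $F$ is smooth near $\varphi_0$ and $2\pi$-periodic in its first argument. Since $\Omega''=O(g)$, we may replace it in (12) by $F\big(\Omega(\varphi_0)t+\kappa t(\varphi-\varphi_0),\varphi_0\big)$, with an error $O(g+t^{-1/2})$. The Gaussian integral then selects the first harmonic, whose amplitude $A_1$ is bounded away from zero:

$$
\mathcal A_{\rm SCHF}(t)=A_1+O\big(g+t^{-1/2}+e^{-\kappa^2t/16\chi v}\big).
$$

At a sufficiently large multiple of $g^{-2}\ln(1/g)$, the SCHF amplitude is still $A_1+o(1)$, whereas the exact amplitude is $o(1)$ by (14). The undamped SCHF solution therefore fails at every density and every such $\varphi_0$.

Result 1 leaves one way for an oscillation to survive: its frequency could lock to a value that does not depend on the preparation. We now show that, at small amplitude, such locking cannot protect the oscillation over a whole interval of densities.

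### 6.2 Damping of small oscillations

Take the thermal state of Sec. 5.2. Define the inner product

$$
(A,B)=\frac{1}{2\ell}\langle A^\dagger B+BA^\dagger\rangle,
$$

and write $\|A\|$ for its norm in this subsection. The Liouvillian $\mathcal L=[H,\cdot\,]$ is self-adjoint, and $A(t)=e^{i\mathcal Lt}A$. Put

$$
G_\ell(t)=(S,S(t)),\qquad \mathcal C(t)=\frac{G_\ell(t)}{G_\ell(0)}=\int e^{iEt}\,d\nu(E).
$$

The probability measure $\nu$ is the Josephson line shape. By Sec. 5.2, $\|S\|$ is bounded above and below for small $g$ and large $\ell$.

The function $\mathcal C$ is the signal after a weak imprint. To see this, note that the KMS condition gives

$$
z(t)\equiv\frac1\ell\,\partial_\varphi\langle S(t)\rangle\big|_{\varphi=0}=i\big(S+S^\dagger,\tanh(\beta\mathcal L/2)\,S(t)\big).
$$

Both $\|(\mathcal L-2J)S\|$ and $\|(\mathcal L+2J)S^\dagger\|$ are $O(g)$. We may therefore replace $\tanh(\beta\mathcal L/2)$ by $\tanh\beta J$, and $4J\,(S^\dagger,S(t))=O(g)$. Hence

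$$
z(t)/z(0)=\mathcal C(t)+O(g),
$$

uniformly in $t$ and $\ell$.

**Result 2.** *Let $\omega=2J+g\Delta(\mu)$.*

*(a) For every $\tau>0$, $|\mathcal C(t)-e^{i\omega t}|\to0$ as $g\to0$ and $\ell\to\infty$, uniformly for $0\le t\le\tau/g$ and $\mu\in I_0$.*

*(b) There is a constant $K_0$ with the following property. For every $\varepsilon\in(0,1)$ and every interval $I\subset I_0$ of positive length, there are $g_0>0$ and $\ell_0$ such that, for all $0<g<g_0$ and $\ell>\ell_0$,*

$$
|\mathcal C(t_*)|\le\varepsilon\qquad\text{for some }\mu\in I\text{ and some } t_*\le T\equiv\frac{K_0}{\varepsilon^4g^2}. \tag{15}
$$

*(c) At this $\mu$ the oscillation never recovers in mean square. No frequency interval of width $\varepsilon/T$ carries more than $(1+3\varepsilon)/2$ of the weight of $\nu$. The mean of $|\mathcal C|^2$ over any time interval longer than $4T/\varepsilon^2$ is at most $(1+5\varepsilon)/2$.*

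The time $T$ does not depend on $\ell$. The decay is thus distinct from dephasing by fluctuations of the total atom number, whose time scale grows as $\sqrt\ell$.

The proof has four steps.

**Step 1: the frequency is that of SCHF.** Write $H=H_0+gV$ and $\mathcal L_0=[H_0,\cdot\,]$, so that $\mathcal L_0S=2JS$.

On each site let $P_\pm=a_0^2\pm a_1^2$ and $Q=a_0a_1$. Then $V=\sum_x\big(\frac14P_+^\dagger P_++Q^\dagger Q\big)$, and

$$
[V,S]=B\equiv\tfrac12\sum_x\big(P_-^\dagger Q+Q^\dagger P_-\big).
$$

Wick ordering with respect to the infinite ideal gas gives $B=\Delta\,(S+S^\dagger)+{:}B{:}$. Hence

$$
(\mathcal L-\omega)S=gA,\qquad A=\Delta\,S^\dagger+{:}B{:}\,.
$$

In the infinite ideal gas, with the norm taken per site, $A$ has no weight at the resonance. The operator $\mathcal M=\mathcal L_0-2J$ multiplies $S^\dagger$ by $-4J$. It multiplies the Fourier components of ${:}B{:}$ by

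$$
\epsilon_{k_1}+\epsilon_{k_2}-\epsilon_{k_3}-\epsilon_{k_1+k_2-k_3}+\eta,\qquad\eta\in\{0,-4J\}.
$$

This function is analytic and not constant, so it vanishes only on a set of measure zero. Its modulus is at most $R=8w+4J$. By Wick's theorem, the squared norm of a quartic term is an integral over $k_1,k_2,k_3$ with a bounded weight. Dominated convergence then shows that

$$
A_n=\big(1-\mathcal M^2/R^2\big)^nA
$$

tends to zero in norm as $n\to\infty$, uniformly on $I_0$.

Given $\delta>0$, fix $n$ such that this norm is below $\delta/3$. We can write $A_n=A-\mathcal MY$, where $Y$ is a polynomial in $\mathcal M$ applied to $A$. In the interacting box, the same algebraic definitions give the exact identity

$$
(\mathcal L-\omega)(S-gY)=gA_n-g^2\big([V,Y]-\Delta Y\big).
$$

The operators $A_n$, $Y$ and $[V,Y]$ are sums of polynomials of fixed range, and they are odd under $L\leftrightarrow R$. By (10), their norms are bounded. By (10) and the weak-coupling limit of Sec. 5.2, $\|A_n\|$ converges to its ideal-gas value. The right-hand side therefore has norm at most $\delta g$, for small $g$ and large $\ell$.

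It follows that $\tilde{\mathcal C}(t)=\big(S,e^{i\mathcal Lt}(S-gY)\big)/\|S\|^2$ satisfies, for all $t$,

$$
|\tilde{\mathcal C}-\mathcal C|\le C_\delta\,g,\qquad \big|\partial_t\tilde{\mathcal C}-i\omega\tilde{\mathcal C}\big|\le C\delta g . \tag{16}
$$

Since $\delta$ is arbitrary, integrating the second inequality proves (a).

**Step 2: dependence on $\mu$ in a finite box.** The chemical potential enters only through the state, so

$$
\partial_\mu G_\ell(t)=\frac{\beta}{2\ell}\big\langle\delta N\,\big(S^\dagger S(t)+S(t)S^\dagger\big)\big\rangle .
$$

The operator $N$ commutes with $S$, $H$ and $\rho$, and $\rho$ is stationary. Two applications of the Cauchy–Schwarz inequality give

$$
|\langle\delta N\,S^\dagger S(t)\rangle|\le\langle\delta N^4\rangle^{1/4}\langle(S^\dagger S)^2\rangle^{1/4}\langle S^\dagger S\rangle^{1/2},
$$

and similarly for the other ordering. By (11),

$$
|\partial_\mu G_\ell(t)|\le C\sqrt\ell\qquad\text{for all }t. \tag{17}
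$$

**Step 3: only a length of order $t$ matters.** Apply Lemma 1 with the $q$ of Lemma 2 and with $\gamma=2c+2$, and put $r=\lceil vt\rceil\ge1$. We claim that for $\ell\ge\ell'$,

$$
|G_\ell(t)-G_{\ell'}(t)|\le C\big(\sqrt{r/\ell'}+e^{-r}\big). \tag{18}
$$

Write $G_\ell=\ell^{-1}\sum_xu(x)$, where

$$
u(x)=\tfrac12\sum_y\big\langle s_y^\dagger s_x(t)+s_x(t)s_y^\dagger\big\rangle .
$$

For a site $x$ far from the walls we make three replacements.

First, let $X$ be number conserving and supported in $\Lambda_{j+1}$. Use (5) for $y\in\Lambda_{j+1}$, and use (10) with $\langle s_y\rangle=0$ for the other $y$. This gives

$$
\sum_y|\langle s_y^\dagger X\rangle|\le Cj\,e^{2cj}\|X\|_\sigma,
$$

and the same bound holds for the other ordering. By (6), replacing $s_x(t)$ by $s_x^{[r]}(t)$ therefore changes $u(x)$ by $O(e^{-r})$.

Second, $\|s_x^{[r]}(t)\|_\sigma=\|s_x\|_\sigma$. By (10), the terms with $|y-x|>K_2r$ then sum to $O(e^{-r})$, provided $K_2$ is large.

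Third, we insert walls at distance $\lceil K_3r\rceil$ on both sides of $x$. By (9), this changes the remaining terms by $O(e^{-r})$, provided $K_3$ is large compared with $K_2$.

Thus $u(x)=u_*(t)+O(e^{-r})$ for all $x$ farther than $K_3r+1$ from the walls, with $u_*$ independent of $x$ and $\ell$.

Let $S_\partial$ be the sum of $s_x$ over the remaining $O(r)$ sites. Their contribution to $G_\ell$ is $(S,S_\partial(t))$, which is at most $\|S\|\,\|S_\partial\|\le C\sqrt{r/\ell}$. Letting $\ell\to\infty$ shows that $u_*$ is bounded. Hence $G_\ell=u_*+O(\sqrt{r/\ell}+e^{-r})$, which proves (18).

**Step 4: counting the windings.** Let $I=[\mu_0,\mu_1]$. Suppose, contrary to (b), that $|\mathcal C|>\varepsilon$ on the whole rectangle $[0,T]\times I$. Then $\mathcal C$ has a continuous argument $\theta(t,\mu)$ there, with $\theta(0,\mu)=0$. We estimate

$$
\Theta=\theta(T,\mu_1)-\theta(T,\mu_0)
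$$

in two ways.

First follow the two edges of constant $\mu$. For small $g$, (16) gives $|\tilde{\mathcal C}-\mathcal C|\le\varepsilon/2$. The argument of $\tilde{\mathcal C}$ therefore stays within $\pi/6$ of $\theta$, and it advances at the rate $\omega+O(\delta g/\varepsilon)$. Moreover $\omega(\mu_1)-\omega(\mu_0)\ge c_0g|I|$. Choosing $\delta$ to be a small multiple of $\varepsilon|I|$, we obtain

$$
\Theta\ge\tfrac12c_0|I|\,gT-\pi . \tag{19}
$$

Now follow the edge $t=T$. Put $\ell'=\min(\ell,\lceil K_4T/\varepsilon^2\rceil)$. For large $K_4$ and small $g$, (18) gives $|G_{\ell'}(T)-G_\ell(T)|\le\frac12|G_\ell(T)|$ throughout $I$. The two arguments therefore differ by at most $\pi/6$, and $|G_{\ell'}(T)|\ge\varepsilon/C$. Applying (17) to the box of length $\ell'$ gives

$$
\Theta\le C|I|\,\frac{\sqrt{\ell'}}{\varepsilon}+\pi\le C|I|\,\frac{\sqrt T}{\varepsilon^2}+\pi . \tag{20}
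$$

Inserting $T=K_0/(\varepsilon^4g^2)$ into (19) and (20), we find

$$
\tfrac12c_0K_0\le C\sqrt{K_0}+\frac{2\pi\varepsilon^4g}{|I|}.
$$

Here $C$ does not depend on $\varepsilon$, $I$ or $K_0$. The inequality is false for $K_0>(4C/c_0)^2$ and small $g$. This proves (b).

For (c), suppose that a frequency interval of width $\varepsilon/T$ has weight $p$. Across this interval $e^{iEt_*}$ varies by at most $\varepsilon$, so

$$
\varepsilon\ge|\mathcal C(t_*)|\ge p(1-\varepsilon)-(1-p).
$$

Hence $p\le(1+3\varepsilon)/2$.

Finally, average $|\mathcal C|^2=\iint e^{i(E-E')t}\,d\nu(E)\,d\nu(E')$ over a time interval of length $T'$. Pairs with $|E-E'|\le\varepsilon/2T$ contribute at most $(1+3\varepsilon)/2$. The others contribute at most $4T/(\varepsilon T')$, which is at most $\varepsilon$ when $T'\ge4T/\varepsilon^2$. ∎

## 7 Conclusions

Removing the longitudinal trap does not remove the damping of Josephson oscillations. For small oscillations, the undamped SCHF solution is asymptotically exact on the scale $1/g$. On the scale $1/g^2$, however, there is no interval of densities throughout which the oscillation survives, however long the box. At finite amplitude, the component at the SCHF frequency decays exponentially at every density. The bound behind this last statement holds for any interaction strength, any number of channels and any time-dependent barrier.

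For the box experiments proposed in [2], the absence of damping should therefore be expected only in a finite time window. The trap-induced relaxation of [3–5] and the intrinsic mechanism found here can be told apart, because only the former weakens as the curvature of the trap is reduced.

The results have four limitations.

- They are proved on a grid. The constants depend on the grid spacing and are too crude for numerical comparison with experiment.
- Result 2(b) finds a damped density in every interval, but does not establish damping at each density. Step 1 fixes the frequency only to $o(g)$, which is not enough for that.
- At finite amplitude we have not excluded a residual oscillation whose frequency is independent of the imprinted phase.
- Golden-rule counting suggests that the power $g^{-2}$ in Result 2 is optimal up to logarithms. The only lower bound we prove is that the lifetime is much longer than $1/g$.

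## A Thermal states in one dimension

We prove Lemma 2, using Ginibre's loop representation [17] and a disagreement argument in the style of [18].

**Paths and loops.** Let $\mathsf h$ be the one-particle Hamiltonian and $\mathsf T=e^{-\beta(\mathsf h-\mu)}$. Its entries are positive sums over continuous-time paths, with weight $w$ or $J$ for each jump.

Let $\mathsf T_a$ be obtained by multiplying the weight of every jump by $e^a$. Since $\mu<-2w-J$ on $I_0$, we can fix $a>0$ and $q<1$ such that

$$
\|\mathsf T_a\|\le e^{\beta[\mu+e^a(2w+J)]}\le q .
$$

The ideal gas is represented by a Poisson process of closed paths of duration $j\beta$, each weighted by $1/j$. The interacting gas is represented by the same process reweighted by $e^{-U}$. Here $U\ge0$ is $g$ times the total time that pairs of path segments spend on the same site of the same well. We call this probability measure $\mathbb P$.

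In the occupation basis of $\Lambda$,

$$
\langle0|b_{u_1}\cdots b_{u_n}\,\rho_\Lambda\,b^\dagger_{u'_1}\cdots b^\dagger_{u'_n}|0\rangle
=\sum_{\pi\in S_n}\int\prod_{i=1}^n d\mathsf W_{u'_{\pi(i)}\to u_i}(\gamma_i)\;\mathbb E[F_\gamma]. \tag{21}
$$

The open paths $\gamma_i$ last a positive integer multiple of $\beta$, and they lie outside $\Lambda$ at the intermediate multiples. The function $F_\gamma\in[0,1]$ is the Boltzmann factor of the open paths among themselves and with the loops, times the indicator that no loop is in $\Lambda$ at a multiple of $\beta$. Dominated convergence in (21) gives the continuity at $g=0$ used in Sec. 5.2.

**The first bound.** The total weight of one open path, including the factors $e^a$, is the matrix

$$
\mathsf T_a^\Lambda=(\mathsf T_a)_{\Lambda\Lambda}+(\mathsf T_a)_{\Lambda\Lambda^c}\big[1-(\mathsf T_a)_{\Lambda^c\Lambda^c}\big]^{-1}(\mathsf T_a)_{\Lambda^c\Lambda}.
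$$

By the Schur complement formula, $(1-\mathsf T_a^\Lambda)^{-1}$ is the $\Lambda\Lambda$ block of $(1-\mathsf T_a)^{-1}$. Hence $0\le\mathsf T_a^\Lambda\le q$ as an operator.

By (21), $\rho_\Lambda$ is bounded entry by entry by the second quantization $\Gamma(\mathsf T_a^\Lambda)$. As an operator,

$$
\Gamma(\mathsf T_a^\Lambda)\le q^{N_\Lambda}=(1-q)^{-2|\Lambda|}\sigma_\Lambda .
$$

Entrywise domination implies domination of operator norms, and $\sigma_\Lambda$ is diagonal. This proves $[\![\rho_\Lambda]\!]\le e^{c|\Lambda|}$, with $c=-2\ln(1-q)$.

**Cuts.** Call a bond a cut if no loop crosses it. Removed bonds and the walls count as cuts. Given a cut, the loops on its two sides are independent.

We use the following comparison theorem [19]: a Gibbs point process whose conditional intensity relative to a Poisson process is at most one is stochastically dominated by that Poisson process. It applies here because $U\ge0$. The union of two independent loop configurations is thus dominated by the ideal process on the infinite ladder, at the largest $\mu\in I_0$ and with doubled intensity.

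In this Poisson process, let $\lambda_n$ be the intensity of loops that cross both bond $0$ and bond $n$. Such a loop, if based at site $x$, makes at least $\max(n,|x|-1)$ jumps. Since $\|\mathsf T_a^j\|\le q^j$, we obtain $\lambda_n\le Ce^{-an/2}$.

The cuts form a stationary renewal process with renewal sequence $e^{\lambda_n-\lambda_0}$, which converges geometrically to $e^{-\lambda_0}>0$. Kendall's theorem [20, Thm. 15.1.1] states that such geometric convergence is equivalent to an exponential tail for the gaps between renewals. Hence two independent configurations have no common cut among $n$ consecutive bonds with probability at most $Ce^{-n/\xi_0}$, for some $\xi_0>0$.

**The second bound.** Let $e$ be the removed bond, and let $\mathbb P'$ be the corresponding loop measure. In (21), the families of open paths with at least $d/2$ jumps in total contribute at most $e^{-ad/2}\,\Gamma(\mathsf T_a^\Lambda)$, entry by entry, to either state.

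The other families stay within distance $d/2$ of $\Lambda$ and have the same weights in both systems. For them, $F_\gamma$ depends only on loops that come within distance $d/2$ of $\Lambda$.

Sample $\mathbb P$ and $\mathbb P'$ independently. Except with probability $Ce^{-d/2\xi_0}$, there is a common cut on each side of $e$ at distance less than $d/2$. Condition on the nearest such cuts and on the loops between them. The outer loops then have the same law in both samples, and they determine $F_\gamma$. Therefore

$$
|\mathbb E F_\gamma-\mathbb E'F_\gamma|\le Ce^{-d/2\xi_0}.
$$

It follows that $\rho_\Lambda-\rho'_\Lambda$ is bounded entry by entry by $Ce^{-d/\xi}\,\Gamma(\mathsf T_a^\Lambda)$, with $\xi=\max(2/a,2\xi_0)$. This proves (9). ∎
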